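\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Er}{\mathcal E}
\newcommand{\scrC}{\mathscr C}
\newcommand{\bi}{\mathbf i}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Mean field singular stochastic PDEs on arbitrary time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fields on the two-dimensional torus that are driven by multiplicative white noises and whose diffusivity depends on their empirical measure. We prove that the system and its mean field limit are globally well-posed, and that chaos propagates on every bounded time interval, with an algebraic rate. We also show that the limit equation can lose uniqueness when the noise is slightly rougher than white, and that the exponent in the rate has to decay with time.
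\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $n$ real-valued fields on the torus $\T=(\R/\mathbb Z)^2$, driven by independent copies $\xi^i$ of a rough noise $\xi$ and coupled through their empirical measure,
\begin{equation}\label{system}
(\partial_t-\Delta)u^{i,n}=f(u^{i,n}_t,\mu^n_t)\,\xi^i_t+g(u^{i,n}_t,\mu^n_t),\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{u^{j,n}_t}.
\end{equation}
The example to keep in mind is space white noise. Its regularity is just below $-1$ and that of the fields is just below $1$, so the product in \eqref{system} has to be renormalized. For large $n$ each field should follow the equation
\begin{equation}\label{mf}
(\partial_t-\Delta)u=f(u_t,\mathcal L(u_t))\,\xi_t+g(u_t,\mathcal L(u_t)),
\end{equation}
where $\mathcal L(u_t)$ is the law of $u_t$.

Mean field limits of stochastic PDEs have mostly been studied with It\^o calculus, from \cite{CKS} to the recent quantitative results of Hong, Liu \& Yang \cite{HLY}. The singular problem \eqref{system}--\eqref{mf} was introduced by Bailleul \& Moench \cite{BM}, following the work of Bailleul, Catellier \& Delarue \cite{BCD1,BCD2} on rough differential equations. Their main case is the pointwise interaction
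\begin{equation}\label{f}
f(u,\mu)(x)=\int F\big(u(x),v_1(x),\dots,v_m(x)\big)\,\mu^{\otimes m}(dv_1\dots dv_m),\qquad F\in C^3_b(\R^{m+1}),
\end{equation}
with a centered Gaussian noise whose Fourier coefficients satisfy, for some $a>0$,
\begin{equation}\label{noise}
\begin{gathered}
\E\big[\widehat\xi_t(\sk)\overline{\widehat\xi_s(\sk')}\big]=\mathbf 1_{\sk=\sk'}\,q(t,s)\,\mathsf D(\sk),\qquad 0\le \mathsf D(\sk)\le C(1+|\sk|)^\eta,\\
q(t,t)+q(s,s)-2q(t,s)\le C|t-s|^a .
\end{gathered}
\end{equation}
White noise corresponds to $\eta=0$, and \cite{BM} also allows small $\eta>0$. Its main theorem asserts well-posedness and propagation of chaos, without a rate, on a \emph{small} time interval.

Without interaction, non-explosion was proved by Chandra, Feltes \& Weber \cite{CFW} and Shen, Zhu \& Zhu \cite{SZZ}. Esquivel \& Schwarzfischer \cite{ES} recently extended it to the whole subcritical regime; see also Sauer \& Steele \cite{SS}. The arguments of \cite{CFW,SZZ,ES} use a maximum or comparison principle for one scalar equation, which the coupled system \eqref{system} does not have. We know of no earlier global result for \eqref{system}, even for fixed $n\ge2$, or for \eqref{mf}, and of no rate of convergence.

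\smallskip
\noindent\textbf{Assumptions.} {\it Fix $\alpha\in(0,1)$ and $p_0\ge2$. The diffusivity is given by \eqref{f}. The drift $g:C^\alpha\times\mathcal P_{p_0}(C^\alpha)\to C(\T)$ satisfies
\begin{equation}\label{g}
\|g(u,\mu)-g(u',\mu')\|_\infty\le C\big(\|u-u'\|_\infty+\mathcal W_{p_0}(\mu,\mu')\big),
\end{equation}
with $\mathcal W_{p_0}$ the Wasserstein distance over $C^\alpha$. The pairs $(\xi^i,u_0^i)$ are independent copies of $(\xi,u_0)$, and $\E\exp(c\|u_0\|_\alpha^2)<\infty$ for some $c>0$.}
\smallskip

The initial condition need not be independent of the noise. We call the drift \emph{polynomial} if moreover $g(u,\mu)=\int G(u,v_1,\dots,v_m)\,\mu^{\otimes m}(dv)$ for a Lipschitz map $G:(C^\alpha)^{m+1}\to C(\T)$. We write $\|\cdot\|_{\alpha,T}$ for the parabolic H\"older norm on $[0,T]\times\T$.

\begin{thm}\label{main}
Let the noise satisfy \eqref{noise} with $\eta=0$, and let $T<\infty$ be arbitrary.
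\begin{itemize}
\item[(a)] The system \eqref{system}, for every $n$, and the equation \eqref{mf} have unique solutions on $[0,T]$. They are the limits of the solutions of the renormalized equations, and their moments are bounded uniformly in $n$.
\item[(b)] Let $\overline u^i$ solve \eqref{mf} with data $(\xi^i,u_0^i)$, and let $1\le p<\infty$. Then $\E\|u^{i,n}-\overline u^i\|_{\alpha,T}^p\to0$. If the drift is polynomial, there are $\vartheta,\tau>0$, independent of $n$, such that
\[
\E\big[\|u^{i,n}-\overline u^i\|_{\alpha,T}^p\big]^{1/p}\le Cn^{-\vartheta/2},\qquad
\E\big[\|u^{i,n}-\overline u^i\|_{\alpha,\tau}^p\big]^{1/p}\le Cn^{-1/2}.
\]
\end{itemize}
\end{thm}

Solutions are defined in Definition \ref{defsol}, and Theorems \ref{wellposed} and \ref{chaos} are the detailed versions of the two items. Neither the condition $\eta=0$ nor the loss in the exponent can be removed.

\begin{thm}\label{sharp}
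Let $0\le\eta\le1/4$, $q\equiv1$ and $\mathsf D(\sk)=(1+|\sk|^2)^{\eta/2}$. There are $F\in C_c^\infty(\R)$ and a bounded polynomial drift such that the following holds for $f(u,\mu)=F(u)$.
\begin{itemize}
\item[(a)] If $\eta>0$ and $u_0=0$, then \eqref{mf} has two different paracontrolled solutions, with finite moments of all orders, on every sufficiently short interval $[0,T]$.
\item[(b)] If $\eta=0$, there are a bounded initial condition and a constant $C$ such that, for every $T>0$ and all large $n$, one has $\E\|u^{1,n}_T-\overline u^1_T\|_\infty\ge n^{-C/T}$.
\end{itemize}
\end{thm}

Item (a) shows that the uniqueness assertion of \cite{BM} does not hold for $\eta>0$, even in short time. In the version of \cite{BM} that we used, the contraction argument passes through an inequality of the form $x^2\lesssim T^bx+y$, where $x$ is a moment of the distance between two solutions. This does not make $x$ small when $y$ is small. Accordingly, our proof of Theorem \ref{main} does not rely on the local theorem of \cite{BM}. We leave open the global existence of solutions for $\eta>0$ and the best value of $\vartheta$.

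\smallskip
{\it \S1. Bounds without a maximum principle.} The frequencies of white noise below $N$ have an $L^3$ norm of order $N$, with no logarithmic loss; this observation goes back to Veraar \cite{Ver}. We cut the noise at a frequency equal to the size of the gradient of the solution. The singular product is then bounded \emph{linearly} in that size, and a Gronwall argument closes. Cut-offs that depend on the solution are used for instance in \cite{HR,SZZ}. Linearity is what allows us to average over the fields.

\smallskip
{\it \S2. Integrability of the Lipschitz constant.} To compare two solutions of \eqref{mf} one has to integrate the Lipschitz constant of the flow. This is delicate even for the linear equation; see \cite{GX}. We use Borell's inequality, as Cass, Litterer \& Lyons \cite{CLL} did for rough paths, to write the noise as an element of a fixed ball plus a function whose $L^2$ norm $K$ has Gaussian tails. We prove that the Lipschitz constant over a time step $\tau$ is at most $\exp(C\tau K^2)$, up to polynomial factors. It is therefore integrable for a fixed small $\tau$, and one can iterate. Exponential moments play a similar role for locally Lipschitz McKean--Vlasov equations \cite{Erny}, where uniqueness is known to fail in general \cite{Sch}.

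\medskip
\noindent\textbf{\textit{Organization of this work.}} Section \ref{S2} defines the product and the solutions. Section \ref{S3} contains the a priori bound, and Section \ref{S4} the stability estimate and the well-posedness result. Propagation of chaos is proved in Section \ref{S5} and Theorem \ref{sharp} in Section \ref{S6}. The Gaussian estimates are in Appendix \ref{SA}.

\medskip
\noindent\textbf{\textit{Notations.}}
\begin{itemize}
\item[--] We write $\Delta_j$ for the Littlewood--Paley blocks. The space $C^\theta$ is the closure of the smooth functions in $B^\theta_{\infty,\infty}$, with norm $\|\cdot\|_\theta$. The paraproduct is $\phi\prec\zeta=\sum_j\Delta_{<j-1}\phi\,\Delta_j\zeta$, and $\phi\succeq\zeta=\phi\zeta-\phi\prec\zeta$.
\item[--] The parabolic H\"older space on $[0,t]\times\T$ is $\scrC^\theta_t$, with norm $\|\cdot\|_{\theta,t}$. A spatial norm of a time-dependent object written without time index is a supremum over $[0,T]$.
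\item[--] We set $P_t=e^{t\Delta}$ and $(\I\zeta)_t=\int_0^tP_{t-r}\zeta_r\,dr$. We use freely the smoothing estimates for $P_t$, including $\|P_th\|_\infty\lesssim t^{-1/2}\|h\|_{L^2}$ for $t\le T$.
\item[--] The following exponents are fixed:
\[
\kappa=\frac{\alpha^2(1-\alpha)}{1000},\qquad \delta=\frac{4\kappa}{\alpha},\qquad \gamma=\frac{1+2\kappa-\alpha}{2}\in\Big(0,\frac12\Big).
\]
By interpolation,
\begin{equation}\label{interp}
\|v\|_{4\kappa,t}\lesssim \|v\|_{L^\infty([0,t]\times\T)}^{1-\delta}\,\|v\|_{\alpha,t}^\delta .
\end{equation}
\item[--] In Sections \ref{S2}--\ref{S4} the constants in $\lesssim$ depend only on $\alpha,T,m,p_0,F,g$ and the constant $C_0$ of Definition \ref{deflevel}.
\end{itemize}

\section{Basics on controlled fields}\label{S2}

We use the standard continuity of the paraproduct and of the resonant product in Besov spaces, and the Besov embeddings \cite[Chapter 2]{BCD}. In particular $\|\phi\zeta\|_{-b}\lesssim\|\phi\|_a\|\zeta\|_{-b}$ for $0<b<a$. Since $B^1_{2,\infty}\subset B^{2b}_{1/b,\infty}$ for $0<b\le1/2$, we also have
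\begin{equation}\label{young}
\|VH\|_{-3b}\lesssim\|VH\|_{B^{-b}_{1/b,\infty}}\lesssim\|V\|_{-b}\,\|H\|_{B^1_{2,\infty}}.
\end{equation}
We need one commutator estimate \cite[Appendix A]{MW}: for $a\in(0,1)$, $b\in\R$ and $\theta\geq0$,
\begin{equation}\label{comm}
\|P_t(\phi\prec\zeta)-\phi\prec P_t\zeta\|_{a+b+\theta}\lesssim t^{-\theta/2}\|\phi\|_a\|\zeta\|_b .
\end{equation}

\subsection{Noise enhancement and product definition}
As in Hairer \& Labb\'e's treatment of the linear equation \cite{HL}, we arrange that only classical products appear once the noise is enhanced. Let $\zeta^\av$ be the spatial mean of $\zeta$, and set
\[
\Theta\zeta=\nabla\Delta^{-1}(\zeta-\zeta^\av),\qquad \phi\bullet\zeta=\phi\,\zeta^\av+\dv(\phi\,\Theta\zeta).
\]
Then $\|\phi\bullet\zeta\|_{-1-\kappa}\lesssim\|\phi\|_{2\kappa}\|\zeta\|_{-1-\kappa}$, and for smooth $\zeta$ one has
\begin{equation}\label{ibp}
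\phi\,\zeta=\phi\bullet\zeta-\nabla\phi\cdot\Theta\zeta .
\end{equation}
All the singularity is in the last term.

\smallskip
{\it \S1. Noise enhancement.} In the next definition $Z^k$ stands for $\nabla X^k\cdot\Theta\xi^0$.

\begin{defn}\label{deflevel}
An \textbf{enhanced noise} is a list $\widehat\xi=(\xi^0,\dots,\xi^m;Z^0,\dots,Z^m)$ with $\xi^k\in C_TC^{-1-\kappa}$ and $Z^k\in C_TC^{-\kappa}$. We write $\|\widehat\xi\,\|$ for the sum of these norms and set $X^k=\I\xi^k$.

Fix a constant $C_0$. A number $K\ge1$ is a \textbf{level} of $\widehat\xi$ if $\|\xi^k\|_{-1-\kappa}\le K$ and $\|Z^k\|_{-\kappa}\le K^2$ for all $k$, and if $\xi^0=\zeta+h$ with
\[
\|\zeta\|_{-1-\kappa}+\|\zeta\|_{B^{-1}_{3,\infty}}\le C_0,\qquad \|h\|_{C_TL^2}\le K,\qquad \|Y^k\|_{-\kappa}\le K,
\]
where $Y^k=Z^k-\nabla X^k\cdot\Theta h$.
\end{defn}

Let now $\xi^0,\dots,\xi^m$ be a list, possibly with repetitions, of independent copies of $\xi$. Write $k\sim0$ if $\xi^k$ is the same copy as $\xi^0$. With $\xi^\eps=P_\eps\xi$ and $X^\eps=\I\xi^\eps$, set
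\[
c^\eps(t)=\E[X^\eps_t(x)\,\xi^\eps_t(x)],\qquad Z^{k,\eps}=\nabla X^{k,\eps}\cdot\Theta\xi^{0,\eps}+\mathbf 1_{k\sim0}\,c^\eps .
\]
The function $c^\eps$ is the counterterm of \cite{BM}. The next statement is proved in Appendix \ref{SA}.

\begin{thm}\label{gauss}
Assume $\eta=0$. The enhanced noises $\widehat\xi^\eps=(\xi^{k,\eps};Z^{k,\eps})_k$ converge as $\eps\to0$ to a limit $\widehat\xi$, almost surely and in every $L^p(\Omega)$. There are constants $C_0,c>0$ and a random variable $K$, with $\E e^{cK^2}<\infty$, which is almost surely a level of $\widehat\xi$ and of all the $\widehat\xi^\eps$, $0<\eps\le1$.
\end{thm}

{\it \S2. Product definition.} At a fixed time, let $\Phi=(\phi,(\phi_k)_{0\le k\le m},\rho)$ be a triple of elements of $C^{2\kappa}$, with $\rho$ vector-valued. Its \emph{defect} is
\[
\mathsf d=\nabla\phi-\sum_k\phi_k\nabla X^k-\rho .
\]
We set
\[
\Pi(\Phi;\xi^0,Z)=\rho\cdot\Theta\xi^0+\sum_k\phi_kZ^k,\qquad \Xi(\Phi;\widehat\xi\,)=\phi\bullet\xi^0-\Pi(\Phi;\xi^0,Z).
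\]
Both expressions are bilinear in $\Phi$ and the noise. When $\mathsf d=0$, the distribution $\Xi$ is our definition of $\phi\,\xi^0$. Indeed \eqref{ibp} gives in that case
\begin{equation}\label{smoothprod}
\Xi(\Phi;\widehat\xi^\eps)=\phi\,\xi^{0,\eps}-c^\eps\sum_{k\sim0}\phi_k .
\end{equation}

\begin{lem}\label{split}
If $\mathsf d\in C^{-\kappa}$ then, with the notations of Definition \ref{deflevel},
\[
\Xi(\Phi;\widehat\xi\,)=\phi h+\phi\bullet\zeta-\Pi(\Phi;\zeta,Y)+\mathsf d\cdot\Theta h .
\]
\end{lem}

\begin{proof}
We have $\phi\bullet h=\phi h+\nabla\phi\cdot\Theta h$ and $\phi_k(\nabla X^k\cdot\Theta h)=(\phi_k\nabla X^k)\cdot\Theta h$. These identities are clear for smooth $h$, and both sides are continuous in $h\in L^2$ by \eqref{young}. Insert them in the definition of $\Xi$.
\end{proof}

{\it \S3. Schauder estimates.} For a function $v$, a vector field $R$ and a function $\ell\ge0$ of time, set
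\[
[v,R]_t=\|v\|_{\alpha,t}+\sup_{0<r\le t}r^\gamma\|R_r\|_{2\kappa},\qquad
\J_b\ell(t)=\sup_{s\le t}\int_0^s\Big(\frac sr\Big)^\gamma(s-r)^{-b}\ell(r)\,dr .
\]
From $e^{-y}\le y^{-\theta}$ we get, for $a<1$, $b\ge0$ and $0\le\theta<1-b$,
\begin{equation}\label{beta}
\int_0^tr^{-a}(t-r)^{-b}e^{-\lambda(t-r)}dr\le C_{a,b,\theta}\,\lambda^{-\theta}\,t^{1-a-b-\theta}.
\end{equation}

\begin{lem}\label{schauder}
\begin{itemize}
\item[(i)] One has $[Pu_0,\nabla Pu_0]_T\lesssim\|u_0\|_\alpha$. If $\kappa\le\theta\le1-3\kappa$ and $\|\pi_r\|_{-\theta}\le r^{-\gamma}\ell(r)$, then
\[
[\I\pi,\nabla\I\pi]_t\lesssim\J_{(1+2\kappa+\theta)/2}\,\ell(t).
\]
\item[(ii)] Let $\phi\in\scrC^{4\kappa}_t$. For $v=\I(\phi\bullet\zeta)$ and $v'=\I(\phi h)$ one has
\[
[v,\nabla v-\phi\nabla\I\zeta]_t\lesssim\|\phi\|_{4\kappa,t}\|\zeta\|_{-1-\kappa},\qquad
[v',\nabla v'-\phi\nabla\I h]_t\lesssim\|\phi\|_{4\kappa,t}\|h\|_{C_TL^2}.
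\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The spatial bounds follow from the smoothing estimates, since $(\alpha+\theta)/2=(1+2\kappa+\theta)/2-\gamma$. For the time increments of $v=\I\pi$, write $v_s-v_{s'}=(P_{s-s'}-1)v_{s'}+\int_{s'}^sP_{s-r}\pi_r\,dr$ and use $1\le\big((s-s')/(s-r)\big)^{\alpha/2}$ in the integral.

(ii) The $\scrC^\alpha_t$ bounds hold because the forcing terms are bounded in $C^{-1-\kappa}$ and $\alpha<1-\kappa$. The two differences
\[
\phi\bullet\zeta-\phi\prec\zeta=\phi\zeta^\av+\nabla\phi\prec\Theta\zeta+\dv(\phi\succeq\Theta\zeta),\qquad \phi h-\phi\prec h=\phi\succeq h\in B^{4\kappa}_{2,\infty}
\]
are bounded in $C^{-1+3\kappa}$, so (i) applies to them. As $L^2\subset C^{-1}$, it remains to treat $\I(\phi\prec\zeta)$. With $X=\I\zeta$,
\[
\I(\phi\prec\zeta)_s-\phi_s\prec X_s=\int_0^s\Big(P_{s-r}(\phi_r\prec\zeta_r)-\phi_r\prec P_{s-r}\zeta_r+(\phi_r-\phi_s)\prec P_{s-r}\zeta_r\Big)dr .
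\]
By \eqref{comm} and the time regularity of $\phi$, the integrand has $C^{1+2\kappa}$ norm $\lesssim(s-r)^{-1+\kappa/2}\|\phi\|_{4\kappa,t}\|\zeta\|_{-1-\kappa}$. Finally,
\begin{equation}\label{paragrad}
\nabla(\phi\prec X)-\phi\nabla X=\nabla\phi\prec X-\phi\succeq\nabla X
\end{equation}
has $C^{3\kappa}$ norm $\lesssim\|\phi\|_{4\kappa}\|X\|_{1-\kappa}$.
\end{proof}

\subsection{Mean field equations on a space of labels}
Following Tanaka \cite{Tan}, as do \cite{BCD2,BM}, we regard \eqref{system} and \eqref{mf} as the same equation on two probability spaces of labels $(I,\nu)$.
\begin{itemize}
\item[--] For \eqref{mf}, $I$ is the canonical space of $(\xi,u_0)$.
\item[--] For \eqref{system}, the chance element is fixed and $I=\{1,\dots,n\}$ carries the uniform measure.
\end{itemize}
We write $\bi=(i_0,\dots,i_m)\in I^{m+1}$. The bracket $\la\cdot\ra_i$ is the average over $i_1,\dots,i_m$ with $i_0=i$, and $|\cdot|_p$ is the norm of $L^p(I,\nu)$.

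The data are measurable families of initial conditions $u_0^i$ and of enhanced noises $\widehat\xi^{\,\bi}=(\xi^{i_0},\dots,\xi^{i_m};Z^\bi)$, with a measurable level $K=K_\bi$. We assume that $\|u_0^i\|_\alpha$ and $K_\bi$ have all their moments. Theorem \ref{gauss} provides such data. In the first case $k\sim0$ only for $k=0$, and in the second case $k\sim0$ when $i_k=i_0$.

\begin{defn}\label{defsol}
A \textbf{controlled family} is a measurable family $(u^i,\sigma^i,R^i)_{i\in I}$ with $|\sigma^i|\le\|F\|_\infty$ and
\[
\nabla u^i_t=\sigma^i_t\,\nabla X^i_t+R^i_t\quad(0<t\le T),\qquad X^i=\I\xi^i,
\]
such that $S\in L^{p_0}(I)$, where
\[
L_i(t)=[u^i,R^i]_t,\qquad S_i=L_i(T)+\|\sigma^i\|_{\alpha,T}.
\]
With $U=(u^{i_0},\dots,u^{i_m})$, its \textbf{lift} $\Phi=\Phi^\bi$ is
\[
\phi=F(U),\qquad \phi_k=\partial_kF(U)\,\sigma^{i_k},\qquad \rho=\sum_{k=0}^m\partial_kF(U)\,R^{i_k}.
\]
The family is a \textbf{solution} if, for almost every $i$,
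\begin{equation}\label{eq}
\sigma^i=\la\phi\ra_i,\qquad u^i=Pu_0^i+\I\Big(\sigma^i\bullet\xi^i-\la\Pi(\Phi;\xi^i,Z)\ra_i+g(u^i,\mu)\Big),
\end{equation}
where $\mu_t$ is the law of $i\mapsto u^i_t$ under $\nu$.
\end{defn}

The lift has no defect, by the chain rule for functions in $C^{1-\kappa}$. The average in \eqref{eq} is well defined because
\begin{equation}\label{crude}
\|\Pi(\Phi;\xi^{i_0},Z)_t\|_{-\kappa}\lesssim t^{-\gamma}K^2\Big(1+\sum_kS_{i_k}\Big)^{1+\delta}.
\end{equation}
For the regularized noises, \eqref{smoothprod} shows that \eqref{eq} is the renormalized equation
\begin{equation}\label{ren}
(\partial_t-\Delta)u^i=f(u^i,\mu)\,\xi^{i,\eps}-c^\eps f(u^i,\mu)\Big\la\sum_{k\sim0}\partial_kF(U)\Big\ra_i+g(u^i,\mu).
\end{equation}

This is the notion of solution of \cite{BM} in different coordinates. If $u=\sigma\prec X+u^\sharp$ with $\sup_t t^\gamma\|u_t^\sharp\|_{1+2\kappa}<\infty$, then $u$ is controlled by \eqref{paragrad}. The paracontrolled product agrees with $\Xi$, since both are continuous extensions of \eqref{smoothprod}.

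\section{A priori bounds}\label{S3}

The key point is the following estimate, in which the frequency $N$ is free.

\begin{lem}\label{key}
Let $K$ be a level of $\widehat\xi$ and let $\Phi$ have no defect. For every $N\ge1$,
\[
\|\Pi(\Phi;\zeta,Y)\|_{-1+3\kappa}\lesssim N\|\phi\|_\infty+\|\rho\|_\infty+N^{-2\kappa}\|\rho\|_{2\kappa}+KN^{4\kappa}\Big(\|\phi\|_{4\kappa}+\sum_k\|\phi_k\|_{2\kappa}\Big).
\]
\end{lem}

\begin{proof}
The terms $\phi_kY^k$ have $C^{-\kappa}$ norm $\lesssim K\|\phi_k\|_{2\kappa}$. For the term $\rho\cdot\Theta\zeta$, set $\Theta_j=\Delta_j\Theta\zeta$ and $\Theta^\le=\sum_{2^j\le N}\Theta_j$. The bounds on $\zeta$ give
\[
\|\Theta_j\|_{L^3}\lesssim1,\qquad \|\dv\Theta^\le\|_{L^3}\lesssim N,\qquad \|\Theta^\le\|_{3\kappa}\lesssim N^{4\kappa}.
\]
We will use the embeddings $L^3\subset B^0_{3,\infty}\subset B^{-2/3}_{\infty,\infty}\subset C^{-1+3\kappa}$.

For $2^j>N$, write $\rho\cdot\Theta_j=\Delta_{<j-1}\rho\cdot\Theta_j+(\rho-\Delta_{<j-1}\rho)\cdot\Theta_j$. The first terms have their spectra in dyadic annuli, so their sum has $B^0_{3,\infty}$ norm $\lesssim\|\rho\|_\infty$. The second terms have $L^3$ norm $\lesssim2^{-2\kappa j}\|\rho\|_{2\kappa}$, so their sum has $L^3$ norm $\lesssim N^{-2\kappa}\|\rho\|_{2\kappa}$.

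For the low frequencies we use that the defect vanishes:
\[
\rho\cdot\Theta^\le=\dv(\phi\,\Theta^\le)-\phi\,\dv\Theta^\le-\sum_k(\phi_k\nabla X^k)\cdot\Theta^\le .
\]
The first term is bounded by $N^{4\kappa}\|\phi\|_{4\kappa}$ in $C^{-1+3\kappa}$, the second by $N\|\phi\|_\infty$ in $L^3$, and the third by $KN^{4\kappa}\sum_k\|\phi_k\|_{2\kappa}$ in $C^{-\kappa}$.
\end{proof}

\begin{prop}\label{apriori}
Set $b_i=\|u_0^i\|_\alpha+\la K^{1+5\delta}\ra_i$. Every solution satisfies
\[
S_i\lesssim b_i+|b|_{p_0}.
\]
In particular, if $\int\exp\big(c(K_\bi^2+\|u_0^{i_0}\|_\alpha^2)\big)d\nu^{\otimes(m+1)}\le A$, then $\int\exp\big(c'S_i^{2/(1+5\delta)}\big)d\nu\le A'$, with constants $c',A'$ that depend on $c,A$ but not on $(I,\nu)$.
\end{prop}

\begin{proof}
{\it Step 1: A linear bound on the product.} Fix $\bi$ and set
\[
\Lambda(t)=K^{1+5\delta}+\sum_kL_{i_k}(t)+|L(t)|_{p_0}.
\]
We have $\|\sigma^j\|_{\alpha,t}\lesssim1+L_j(t)+|L(t)|_{p_0}$. Since $F$, its derivatives and $\sigma$ are bounded, \eqref{interp} gives
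\begin{equation}\label{sub}
\|\phi\|_{4\kappa,t}+\|\phi_k\|_{4\kappa,t}+\|\sigma^{i_k}\|_{4\kappa,t}\lesssim\Lambda(t)^\delta,\qquad\text{while}\qquad K\le\Lambda(t)^{1-4\delta}.
\end{equation}
Work at time $t$ and take $N=\Lambda(t)(T/t)^\gamma$. Then $\|R^{i_k}\|_{2\kappa}\lesssim N$ and $\|\sigma^{i_k}\nabla X^{i_k}\|_{-\kappa}\lesssim K\Lambda^\delta\le N^{1-\kappa}$. Applying $\Delta^{-1}\dv$ to $\nabla u=\sigma\nabla X+R$, we find
\[
|U(x)-U(y)|\lesssim(N|x-y|)^{1-\kappa}+N|x-y|.
\]
The function $\partial_kF$ is bounded and Lipschitz, so $\|\partial_kF(U)\|_{2\kappa}\lesssim N^{2\kappa}$. Hence $\|\rho\|_\infty\lesssim N$ and $\|\rho\|_{2\kappa}\lesssim N^{1+2\kappa}$. Moreover $KN^{4\kappa}\Lambda^\delta\le N$. Lemma \ref{key} now gives
\begin{equation}\label{linear}
\|\Pi(\Phi;\zeta,Y)_t\|_{-1+3\kappa}\lesssim t^{-\gamma}\Lambda(t).
\end{equation}

{\it Step 2: Gronwall argument.} Set $W=\I\,\Xi(\Phi;\widehat\xi\,)$ and $Q=\nabla W-\phi\nabla X^{i_0}$. Lemmas \ref{split} and \ref{schauder}, with \eqref{sub} and \eqref{linear}, give
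\[
[W,Q]_t\lesssim\Lambda(t)^{1-3\delta}+\J_{1-\kappa/2}\Lambda(t).
\]
Neither side involves the decomposition $\zeta+h$, so the latter need not be measurable in $\bi$.

By \eqref{eq} we have $u^i=Pu_0^i+\la W\ra_i+\I g$ and $R^i=\nabla Pu_0^i+\la Q\ra_i+\nabla\I g$. By \eqref{g} we have $\|g(u^i_t,\mu_t)\|_\infty\lesssim\la\Lambda(t)\ra_i$. So for every $\theta>0$,
\[
L_i(t)\le C\|u_0^i\|_\alpha+C_\theta+\theta\la\Lambda(t)\ra_i+C\J_{1-\kappa/2}\la\Lambda\ra_i(t).
\]
Here $\la\Lambda\ra_i\le b_i+L_i+(m+1)|L|_{p_0}$. Set $L_i^*=\sup_{t\le T}e^{-\lambda t}L_i(t)$. Use \eqref{beta} with exponent $\kappa/4$, and take $\theta$ small and $\lambda$ large, both depending only on the fixed parameters. We obtain
\[
L_i^*\le Cb_i+\tfrac14\big(L_i^*+|L^*|_{p_0}\big).
\]
Taking the $L^{p_0}(I)$ norm gives $|L^*|_{p_0}\lesssim|b|_{p_0}$, and the bound on $S_i$ follows. For the last assertion, note that $S_i^{2/(1+5\delta)}\lesssim\|u_0^i\|_\alpha^2+\la K^2\ra_i+|b|_{p_0}^2$ and use Jensen's inequality.
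\end{proof}

\section{Solving the mean field equation}\label{S4}

\subsection{Stability}
Let $(u,\sigma,R)$ be a solution for the noises $\widehat\xi$. Let $(u',\sigma',R')$ be a controlled family for some noises $\widehat\xi'$, with lift $\Phi'$ and law $\mu'$. Suppose that it solves the equation up to errors $e^i$ and $v^i$:
\begin{equation}\label{approx}
\begin{aligned}
\sigma'^i&=\la\phi'\ra_i+e^i,\\
u'^i&=Pu_0^i+\I\Big(\sigma'^i\bullet\xi'^i-\la\Pi(\Phi';\xi'^i,Z')\ra_i+g(u'^i,\mu')\Big)+v^i .
\end{aligned}
\end{equation}
Set
\[
\Er_i=\|e^i\|_{4\kappa,T}+[v^i,\nabla v^i]_T+\big\la\|\widehat\xi-\widehat\xi'\|^2\big\ra_i^{1/2},\qquad y_i(t)=[u^i-u'^i,R^i-R'^i]_t .
\]

\begin{prop}\label{stab}
Let $K$ be a level of both $\widehat\xi$ and $\widehat\xi'$, and assume that
\begin{equation}\label{expmom}
\int\exp\Big(c\big(K_\bi^2+(S_{i_0}+S'_{i_0})^{2/(1+5\delta)}\big)\Big)\,d\nu^{\otimes(m+1)}\le A .
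\end{equation}
For every $p\ge p_0$ there are $\tau>0$, $\vartheta\in(0,1]$ and $C$, depending on $c,A,p$ but not on $(I,\nu)$, such that
\[
|y(\tau)|_p\le C|\Er|_{2p},\qquad |y(T)|_p\le C|\Er|_{2p}^\vartheta .
\]
\end{prop}

\begin{proof}
We may increase $K$ and modify $c,A$ so that
\[
\int e^{cK^2}d\nu^{\otimes(m+1)}\le A,\qquad S_{i_k}+S'_{i_k}\le K_\bi^{1+5\delta}\ \text{ for all }k,\qquad K\ge K_*,
\]
where the constant $K_*$ is chosen in Step 2. Put $K_i=\la K^2\ra_i^{1/2}$, so that $\int e^{cK_i^2}d\nu\le A$ by Jensen's inequality.

The letter $M_i$ stands for a quantity $C\la K^C\ra_i$, where $C$ may depend on $c,A$ and may change from line to line. All the moments of $M_i$ are bounded in terms of $c,A$. The constants in $\lesssim$ remain independent of $c,A$. With $w=u-u'$, set
\begin{gather*}
x_i(t)=\sup_{r\le t}\|w^i_r\|_\infty,\qquad z_i(t)=\|w^i\|_{4\kappa,t},\\
D_i=x_i+K_i^{-1-7\delta}y_i,\qquad \Er_i^+=\Er_i+|\Er|_p .
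\end{gather*}
By \eqref{interp} we have $z_i\lesssim K_i^{2\delta}D_i$. Also $x_i\lesssim z_i\lesssim y_i$.

\smallskip
{\it Step 1: The difference of the lifts.} Write $\Phi-\Phi'=\Psi=(\psi,(\psi_k),\varrho)$. For $H=F$ or $H=\partial_kF$,
\[
H(U)-H(U')=\sum_lw^{i_l}\int_0^1\partial_lH\big(U'+\theta(U-U')\big)\,d\theta .
\]
These integrals, as well as $\partial_kF(U)$ and $\sigma'^{i_k}$, are bounded. By \eqref{interp} their $\scrC^{4\kappa}_T$ norms are $\lesssim K^{2\delta}$. Therefore, at time $t$,
\begin{equation}\label{diff}
\begin{gathered}
\|\psi\|_\infty\lesssim\sum_lx_{i_l},\qquad \|\psi\|_{4\kappa,t}\lesssim K^{2\delta}\sum_lz_{i_l},\\
\|\psi_k\|_{2\kappa}\lesssim K^{4\delta}\sum_lz_{i_l}+K^{2\delta}\|\sigma^{i_k}-\sigma'^{i_k}\|_{4\kappa,t},\\
t^\gamma\|\varrho\|_{2\kappa}\lesssim K^{2\delta}\sum_ly_{i_l}+K^{1+7\delta}\sum_lz_{i_l}.
\end{gathered}
\end{equation}
When we average, we keep track of the powers of $K$ only in the terms carrying the label $i_0=i$. For these we use $\la K^\theta\ra_i\le K_i^\theta$ for $\theta\le2$. For the other labels we use H\"older's inequality and $p\ge2$. This gives first
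\begin{equation}\label{dsigma}
\|\sigma^i-\sigma'^i\|_{4\kappa,t}\lesssim K_i^{2\delta}z_i+M_i|z|_p+\Er_i .
\end{equation}
Let $\pi=\Pi(\Psi;\zeta,Y)$, so that $\|\pi\|_{-\kappa}\lesssim\|\varrho\|_{2\kappa}+K\sum_k\|\psi_k\|_{2\kappa}$. By \eqref{diff} and \eqref{dsigma}, the quantity $t^\gamma\|\pi_t\|_{-\kappa}$ has a measurable upper bound whose average is
\begin{equation}\label{dpi}
\lesssim K_i^{1+9\delta}D_i(t)+M_i\big(|y(t)|_p+\Er_i^+\big).
\end{equation}
By \eqref{g}, the difference of the drifts satisfies the same bound.

\smallskip
{\it Step 2: A Volterra inequality.} The defect of $\Psi$ with respect to $\widehat\xi$ is $\mathsf d=\sum_k\phi'_k\nabla(X^{i_k}-X'^{i_k})$. By bilinearity and Lemma \ref{split},
\[
\Xi(\Phi;\widehat\xi\,)-\Xi(\Phi';\widehat\xi')=\big(\psi h+\psi\bullet\zeta-\pi\big)+\big(\mathsf d\cdot\Theta h+\Xi(\Phi';\widehat\xi-\widehat\xi')\big).
\]
Correspondingly,
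\[
\phi\nabla X^i-\phi'\nabla X'^i=\psi\nabla\I h+\psi\nabla\I\zeta+\phi'\nabla(X^i-X'^i).
\]
Subtract \eqref{approx} from \eqref{eq}. By \eqref{young} and Lemma \ref{schauder}, the second bracket above, the term $e^i\bullet\xi'^i$ and the term $v^i$ contribute at most $M_i\Er_i$ to $y_i$ and to $x_i$. For the remaining terms, Lemma \ref{schauder}, \eqref{diff} and \eqref{dpi} give
\[
y_i(t)\lesssim K_i^{1+4\delta}D_i(t)+K_i^{1+9\delta}\J_{2/3}D_i(t)+O_i(t),
\]
where
\[
O_i(t)=M_i\big(|z(t)|_p+\J_{2/3}|y|_p(t)+\Er_i^+\big).
\]
For the supremum norm we use instead
\[
\|P_s(\psi h)\|_\infty\lesssim s^{-1/2}K\|\psi\|_\infty,\quad
\|P_s(\psi\bullet\zeta)\|_\infty\lesssim s^{-\frac{1+\kappa}2}\|\psi\|_{4\kappa},\quad
\|P_s\pi\|_\infty\lesssim s^{-\frac\kappa2}\|\pi\|_{-\kappa}.
\]
The first of these is the critical one. It involves only $\|\psi\|_\infty$, so no extra power of $K$ appears. Choose $K_*$ so large that the term $CK_i^{-3\delta}D_i(t)$ in the bound on $K_i^{-1-7\delta}y_i$ is at most $D_i(t)/4$. Adding the bounds, we obtain
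\begin{equation}\label{volterra}
D_i(t)\le\tfrac14D_i(t)+\sup_{s\le t}\int_0^sk_i(s,r)D_i(r)\,dr+O_i(t),
\end{equation}
where
\[
k_i(s,r)\lesssim K_i(s-r)^{-1/2}+K_i^{4\delta}\Big(\frac sr\Big)^\gamma(s-r)^{-2/3}+K_i^{1+9\delta}r^{-\gamma}(s-r)^{-\kappa/2}.
\]
We integrate the first term exactly and apply \eqref{beta} to the other two:
\[
\int_0^sk_i(s,r)e^{-\lambda(s-r)}dr\lesssim K_i\lambda^{-1/2}+K_i^{4\delta}\lambda^{-1/4}+K_i^{1+9\delta}\lambda^{-(1+\alpha-3\kappa)/2}.
\]
Since $9\delta+3\kappa<\alpha$, the left side is at most $1/4$ for $\lambda=C_*K_i^2$, with $C_*$ a large constant.

\smallskip
{\it Step 3: One time step.} Let $\tau\le1$, $t_1=t_0+\tau\le T$ and $t\le t_1$. Apply \eqref{interp} to $w_r-w_{r\wedge t_0}$, whose supremum norm on $[0,t_1]$ is $\lesssim\tau^{\alpha/2}y(t_1)$. In the integral defining $\J_{2/3}$, use $\mathbf 1_{r>t_0}\le(\tau/(s-r))^{1/4}$. This gives
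\[
|z(t)|_p+\J_{2/3}|y|_p(t)\lesssim|y(t_0)|_p+\tau^{\alpha/4}|y(t_1)|_p .
\]
The part $r\le t_0$ of the integral in \eqref{volterra} is at most $M_iD_i(t_0)$. Multiply \eqref{volterra} by $e^{-\lambda(t-t_0)}$ and take the supremum over $t\in[t_0,t_1]$. The terms involving $D_i$ after time $t_0$ are absorbed, and we find
\begin{equation}\label{step}
y_i(t_1)\le M_i\,e^{C_*\tau K_i^2}\Big(y_i(t_0)+|y(t_0)|_p+\tau^{\alpha/4}|y(t_1)|_p+\Er_i^+\Big).
\end{equation}
If $4pC_*\tau\le c$, the prefactor is bounded in $L^{2p}(I)$ by a constant independent of $\tau$ and $t_0$. Take the $L^p(I)$ norm in \eqref{step}. For $\tau$ small, depending on $c,A,p$, we obtain
\[
|y(t_1)|_p\le C\big(|y(t_0)|_{2p}+|\Er|_{2p}\big).
\]

{\it Step 4: Iteration.} Since $y_i(0)\lesssim\Er_i$, the case $t_0=0$ gives the first assertion. All the moments of $y_i\le S_i+S_i'$ are bounded by \eqref{expmom}, so
\[
|y(t_0)|_{2p}\le|y(t_0)|_p^{1/4}\,|y(t_0)|_{3p}^{3/4}\le C|y(t_0)|_p^{1/4}.
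\]
Iterating gives the second assertion, with $\vartheta=4^{-\lceil T/\tau\rceil}$, when $|\Er|_{2p}\le1$. It is trivial otherwise.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{wellposed}
Assume $\eta=0$ and let $T<\infty$. Equation \eqref{mf} has a unique solution on $[0,T]$, and so does the system \eqref{system}, almost surely, for every $n$. The solutions of \eqref{ren} converge to them in $L^p(\Omega;\scrC^\alpha_T)$ for all $p<\infty$. The moments of $S_i$ are bounded uniformly in $n$ and $\eps$.
\end{thm}

\begin{proof}
In both cases the hypothesis of the last assertion of Proposition \ref{apriori} holds. For \eqref{mf} this follows from Theorem \ref{gauss}. For \eqref{system} it holds almost surely, with a finite random $A$. Hence any two solutions, for any two of the noises $\widehat\xi,\widehat\xi^\eps$, satisfy \eqref{expmom} with constants independent of $\eps$. Proposition \ref{stab} with $\Er=0$ gives uniqueness.

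For $\eps>0$, Equation \eqref{ren} is classical. Given $v\in L^{p_0}(I;C_TC^\alpha)$, use $v$ in place of $u^{i_1},\dots,u^{i_m}$ and of the measure argument. For each $i$ this is a scalar equation with a globally Lipschitz nonlinearity; call its solution $(\Gamma v)^i$. Gronwall's lemma in the supremum norm and the smoothing estimates give
\[
\|(\Gamma v)^i_t-(\Gamma v')^i_t\|_\alpha\le e^{C_\eps(1+\|\xi^{i,\eps}\|_\infty)}\int_0^t(t-r)^{-\alpha/2}\,\|v_r-v'_r\|_{L^{p_0}(I;C^\alpha)}\,dr .
\]
The prefactor has all its moments, so an iterate of $\Gamma$ is a contraction. For its fixed point, Gronwall's lemma bounds the right side of \eqref{ren} by $C_\eps(1+\|u_0^i\|_\infty+\|\xi^{i,\eps}\|_\infty)$. By Lemma \ref{schauder}(i) the fixed point is a solution $(u^\eps,\sigma^\eps,R^\eps)$ in the sense of Definition \ref{defsol}.

Apply Proposition \ref{stab} to the noises $\widehat\xi^\eps$ and $\widehat\xi^{\eps'}$, with $e=v=0$. Together with \eqref{dsigma}, it shows that $(u^\eps,R^\eps)$ and $\sigma^\eps$ are Cauchy in every $L^p(I)$, for the norms $[\cdot,\cdot]_T$ and $\|\cdot\|_{4\kappa,T}$. By \eqref{diff} and the bilinearity of $\Xi$ we can pass to the limit in \eqref{eq} and in $\nabla u=\sigma\nabla X+R$. The limit is a solution.

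The moment bounds follow from Proposition \ref{apriori} and Jensen's inequality. For \eqref{system} they turn the almost sure convergence into convergence in $L^p(\Omega)$.
\end{proof}

\section{Propagation of chaos}\label{S5}

We use the classical coupling with independent solutions of the limit equation \cite{Szn}. In this section $I=\{1,\dots,n\}$ and $\chi^i=(\xi^i,u_0^i)$. The solution $(\overline u^i,\overline\sigma^i,\overline R^i)$ of \eqref{mf} is a measurable function of $\chi^i$. We write $\overline S_i$ for its size, $\mu_t$ for the law of $\overline u^i_t$, and $\overline\mu^n_t$ for the empirical measure of the $\overline u^i_t$. Constants may depend on $p$ and on the law of the data, but not on $n$.

\begin{lem}\label{lln}
Let $q\ge2$. Let $H_\bi$ be real random variables with $\|H_\bi\|_{L^q(\Omega)}\le1$, such that $H_\bi=H(\chi^{i_0},\dots,\chi^{i_m})$ for a fixed function $H$ whenever the indices are distinct. Put $H^*=H(\chi^1,\dots,\chi^{m+1})$. Then
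\[
\big\|\la H\ra_1-\E[H^*|\chi^1]\big\|_{L^q(\Omega)}+\Big\|\frac1n\sum_i\la H\ra_i-\E H^*\Big\|_{L^q(\Omega)}\le C_{q,m}\,n^{-1/2}.
\]
\end{lem}

\begin{proof}
The tuples with a repeated index have total weight $O(1/n)$. Following Hoeffding, write the average over the other tuples as an average, over the permutations of $\{2,\dots,n\}$, of means over $\lfloor(n-1)/m\rfloor$ disjoint blocks. Given $\chi^1$, each of these is a mean of independent and identically distributed terms. The Marcinkiewicz--Zygmund inequality then gives the first bound. The second follows from the first and the same inequality.
\end{proof}

\begin{thm}\label{chaos}
Assume $\eta=0$. For all $T<\infty$ and $p\geq p_0$ there are $\vartheta,\tau>0$ and a sequence $\mathsf r_n\to0$ such that
\[
\E\big[\|u^{1,n}-\overline u^1\|_{\alpha,T}^p\big]^{1/p}\le C\,\mathsf r_n^\vartheta,\qquad
\E\big[\|u^{1,n}-\overline u^1\|_{\alpha,\tau}^p\big]^{1/p}\le C\,\mathsf r_n .
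\]
One can take $\mathsf r_n=n^{-1/2}$ if the drift is polynomial. In particular, for every $k$ the law of $(u^{1,n},\dots,u^{k,n})$ on $(\scrC^\alpha_T)^k$ converges to $\mathcal L(u)^{\otimes k}$.
\end{thm}

\begin{proof}
{\it Step 1: The errors.} The family $(\overline u^i,\overline\sigma^i,\overline R^i)_{i\in I}$ is controlled for the noises of the system. Let $\overline\Phi$ be its lift and $\overline\Pi=\Pi(\overline\Phi;\xi^{i_0},Z)$. Let $\overline\Pi{}^i_\infty$ be the averaged term in the equation \eqref{eq} that $\overline u^i$ solves. The family satisfies \eqref{approx} with $\widehat\xi'=\widehat\xi$ and
\[
e^i=\overline\sigma^i-\la\overline\phi\ra_i,\qquad v^i=\I\pi^i,\qquad
\pi^i=\la\overline\Pi\ra_i-\overline\Pi{}^i_\infty+g(\overline u^i,\mu)-g(\overline u^i,\overline\mu^n).
\]
Both $\overline\sigma^i$ and $\overline\Pi{}^i_\infty$ are conditional expectations given $\chi^i$, as in Lemma \ref{lln}.

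Fix a large $q\ge2p$. Apply Lemma \ref{lln} to the values and to the spacetime increments of $\overline\phi$, which is bounded in $L^q(\Omega;\scrC^\alpha_T)$. Kolmogorov's criterion gives $\E[\|e^1\|_{4\kappa,T}^q]^{1/q}\le Cn^{-1/2}$.

Next apply Lemma \ref{lln} to $\Delta_j\overline\Pi_t(x)$, whose $L^q(\Omega)$ norm is at most $C2^{j\kappa}t^{-\gamma}$ by \eqref{crude}. For $q>2/\kappa$, Besov embedding gives
\[
\E\Big[\big\|\la\overline\Pi_t\ra_1-\overline\Pi{}^1_{\infty,t}\big\|_{-2\kappa}^q\Big]^{1/q}\le Cn^{-1/2}t^{-\gamma}.
\]
If the drift is polynomial, its contribution to $\pi^1$ is bounded in the same way. In general it is bounded by $C\mathcal W_{p_0}(\overline\mu^n_t,\mu_t)$. This tends to $0$ in $L^q(\Omega\times[0,T])$, by the law of large numbers and the moment bounds.

Finally, Lemma \ref{schauder}(i) and H\"older's inequality in time give, for large $q$,
\[
[v^1,\nabla v^1]_T^q\le C\int_0^T\big(t^\gamma\|\pi^1_t\|_{-2\kappa}\big)^q\,dt .
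\]
Thus $\E[\Er_1^{2p}]^{1/2p}\le C\mathsf r_n$ for a sequence $\mathsf r_n\ge n^{-1/2}$ as in the statement.

\smallskip
{\it Step 2: A good event.} Set
\[
H_\bi=\exp\Big(c\big(K_\bi^2+\|u_0^{i_0}\|_\alpha^2+\overline S_{i_0}^{\,2/(1+5\delta)}\big)\Big).
\]
By Theorem \ref{gauss} and Proposition \ref{apriori}, these variables are bounded in $L^{2p}(\Omega)$ if $c$ is small. Let $\Omega_n$ be the event where $\frac1n\sum_i\la H\ra_i\le\E H^*+1$. Lemma \ref{lln} gives $\PP(\Omega_n^c)\le Cn^{-p}$.

On $\Omega_n$, Proposition \ref{apriori} shows that \eqref{expmom} holds for the solution of the system and the family $\overline u$, with deterministic constants independent of $n$. We use Proposition \ref{stab} on $\Omega_n$, and the moment bounds of Theorem \ref{wellposed} on its complement. By exchangeability,
\[
\E\,y_1(T)^p=\E\,|y(T)|_p^p\le C\,\E|\Er|_{2p}^{p\vartheta}+\PP(\Omega_n^c)^{1/2}\,\E\big[|y(T)|_p^{2p}\big]^{1/2}\le C\,\mathsf r_n^{p\vartheta}.
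\]
The same computation holds at time $\tau$, with $\vartheta=1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Rougher noises and loss in the rate}\label{S6}

We now prove Theorem \ref{sharp}, so the noise is time-independent and $0\le\eta\le1/4$. Let $\mathsf g:\R\to\R$ be smooth, odd, bounded, nondecreasing, $1$-Lipschitz, and equal to the identity on $[-1,1]$. Let $F\in C_c^\infty(-2,2)$ satisfy $F(a)=\varsigma a$ on $[-1,1]$, for a small $\varsigma>0$ fixed below. We take
\[
f(u,\mu)=F(u),\qquad g(u,\mu)=\iint_\T\mathsf g(v(x))\,dx\,\mu(dv).
\]
For a continuous function $\ell\ge0$ of time, let $u^{\ell,\eps}$ solve
\begin{equation}\label{frozen}
(\partial_t-\Delta)u=F(u)\xi^\eps-c^\eps(t)(F'F)(u)+\ell(t),\qquad u_0=0 .
\end{equation}
By the comparison principle, $u^{\ell,\eps}$ is nonnegative and nondecreasing in $\ell$. The next lemma says that a high peak of the noise on a ball of radius $r$ amplifies the forcing at rate $r^{-2}$, and that such a peak has probability at least $\exp(-Cr^{\eta-2})$.

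\begin{lem}\label{lower}
If $\varsigma$ is small enough, there are $c,C>0$ such that for all $t>0$ and $0<r\le c(1+t)^{-1/2}$, and all $\eps$ small enough depending on $r$,
\[
\E\int_\T\mathsf g(u^{\ell,\eps}_t)\ \ge\ c\,r^2\exp(-Cr^{\eta-2})\,\min\Big(1,\int_0^te^{(t-s)/r^2}\ell(s)\,ds\Big).
\]
\end{lem}

\begin{proof}
{\it Step 1: A positive eigenfunction.} We use the exponential change of unknown of \cite{HL}. For a distribution $\zeta$, put $\mathsf X=-\Delta^{-1}(\zeta^\eps-\zeta^\av)$. Let $\mathsf c^\eps$ be the expectation of $|\nabla\mathsf X|^2$ for $\zeta=\xi$. A computation in Fourier variables gives $c^\eps(s)\le\mathsf c^\eps+s$.

Let $\mathcal G_\eps$ be the set of $\zeta$ such that
\[
|\zeta^\av|+\|\nabla\mathsf X\|_{-1/6}+\big\||\nabla\mathsf X|^2-\mathsf c^\eps\big\|_{-1/3}\le C_1 .
\]
By \eqref{wick} with $\theta=1/8$, we can choose $C_1$ independent of $\eps$ so that $\PP(\xi\in\mathcal G_\eps)\ge1/2$. For $\zeta\in\mathcal G_\eps$ and small $\varsigma$, the map
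\[
V\mapsto-\Delta^{-1}(\mathsf W-\mathsf W^\av),\qquad \mathsf W=\varsigma^2(|\nabla\mathsf X|^2-\mathsf c^\eps)+2\varsigma\nabla\mathsf X\cdot\nabla V+|\nabla V|^2,
\]
is a contraction of the ball of radius $\varsigma$ in $C^{5/3}$. With $V$ its fixed point, the smooth function $\varphi=\exp(\varsigma\mathsf X+V)$ satisfies
\[
(\Delta+\varsigma\zeta^\eps-\varsigma^2\mathsf c^\eps)\varphi=\lambda_0\varphi,\qquad \lambda_0=\varsigma\zeta^\av+\mathsf W^\av .
\]
We fix $\varsigma$ so small that also $|\lambda_0|\le1$ and $1/2\le\varphi\le2$.

\smallskip
{\it Step 2: A subsolution.} Let $\chi\ge0$ be the first Dirichlet eigenfunction of $-\varphi^{-2}\dv(\varphi^2\nabla\,\cdot\,)$ on the ball $B_r$, with $\max\chi=1$. Its eigenvalue satisfies $\lambda_1\le C_2r^{-2}$, by the Rayleigh formula. The De Giorgi--Moser bound \cite[Theorem 8.15]{GT}, rescaled to $B_r$, gives $\max\chi\le Cr^{-1}\|\chi\|_{L^2}$. Hence $\int\chi\ge cr^2$.

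Take $h(x)=C_3r^{-2}h_0(x/r)$, where $h_0\ge0$ is a fixed bump function equal to $1$ on $B_2$. We choose $C_3$ so that $\varsigma h^\eps\ge(C_2+3)r^{-2}$ on $B_r$ for small $\eps$. Suppose that $\xi=\zeta+h$ with $\zeta\in\mathcal G_\eps$, and set
\[
\underline u(s,x)=a(s)\varphi(x)\chi(x),\qquad a(s)=\frac12\min\Big(1,\int_0^se^{(s-s')/r^2}\ell(s')\,ds'\Big).
\]
Then $0\le\underline u\le1$, so $F$ is linear on the range of $\underline u$. On $B_r$, for almost every $s\le t\le r^{-2}$,
\begin{align*}
(\partial_s-\Delta)\underline u-F(\underline u)\xi^\eps+c^\eps(F'F)(\underline u)
&=\varphi\chi\Big(a'+\big(\lambda_1-\lambda_0-\varsigma h^\eps+\varsigma^2(c^\eps-\mathsf c^\eps)\big)a\Big)\\
&\le\varphi\chi\,(a'-r^{-2}a)\le\ell .
\end{align*}
The function $\underline u$ vanishes at time $0$ and on $\partial B_r$. By comparison $u^{\ell,\eps}\ge\underline u$ on $B_r$, so $\int\mathsf g(u^{\ell,\eps}_t)\ge cr^2a(t)$.

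\smallskip
{\it Step 3: The probability of the peak.} The Cameron--Martin norm of $h$ satisfies
\[
\|h\|_{\mathcal H}^2=\sum_\sk\frac{|\widehat h(\sk)|^2}{\mathsf D(\sk)}\le C\sum_\sk(1+r|\sk|)^{-4}(1+|\sk|)^{-\eta}\le Cr^{\eta-2}.
\]
The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\PP(\xi-h\in\mathcal G_\eps)\ge\PP(\xi\in\mathcal G_\eps)^2\,e^{-\|h\|_{\mathcal H}^2}.
\]
The lemma follows.
\end{proof}

For item (a) we use the known theory of the scalar equation without interaction. The noise belongs to $C^{-1-0.13}$, which is within the range of \cite{CFW,SZZ}, and $\ell$ can be treated as a second, regular, noise. We need two facts.
\begin{itemize}
\item[--] As $\eps\to0$, the $u^{\ell,\eps}$ converge in probability to the unique paracontrolled solution $u^\ell$. It is global, and depends continuously on $\ell\in C([0,T])$.
\item[--] The paracontrolled norm of $u^\ell$ is bounded by a polynomial in $\|\ell\|_\infty$ and the norm of the enhanced noise.
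\end{itemize}
For the local theory see \cite[Theorem 5.4]{GIP}. For the global statements see \cite[Theorem 1]{CFW} and \cite[Theorem 1.2]{SZZ}, with the remarks that follow them on several noises and on polynomial dependence.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) The function $u=0$ is a solution. Define
\[
\Gamma\ell(t)=\E\int_\T\mathsf g(u^\ell_t).
\]
If $\Gamma\ell=\ell$, then $u^\ell$ solves \eqref{mf}. The map $\Gamma$ is nondecreasing and continuous, it is bounded by $\|\mathsf g\|_\infty$, and it sends bounded sets to equicontinuous sets.

Let $\beta=2/\eta$ and $\ell_0(t)=\exp(-t^{-\beta})$. For small $t$, take $r^{-2}=(4/t)^{\beta+1}$. Restricting the integral to $[t/4,t/2]$, we get
\[
\int_0^te^{(t-s)/r^2}\ell_0(s)\,ds\ge\frac t4\exp\big((4/t)^\beta\big)\ge1 .
\]
Since $(\beta+1)(1-\eta/2)=\beta-\eta/2$, Lemma \ref{lower} gives
\[
\Gamma\ell_0(t)\ge c\,t^{\beta+1}\exp\big(-Ct^{-\beta+\eta/2}\big)\ge\ell_0(t)
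\]
on an interval $[0,T]$. The iterates $\Gamma^k\ell_0$ therefore increase, and they converge uniformly to a fixed point $\ell\ge\ell_0$. As $\ell(t)>0$ for $0<t\le T$, the solution $u^\ell$ differs from $0$ on every subinterval $[0,T']$.

\smallskip
(b) Let $\eta=0$. Let $u_0$ be a constant function, uniformly distributed on $\{-2,0,2\}$ and independent of $\xi$. Since $F(u_0)=0$ and $\E\,\mathsf g(u_0)=0$, the solution of \eqref{mf} is $u_t=u_0$. By the central limit theorem, the event
\[
B=\Big\{u_0^1=0,\quad \frac1n\sum_j\mathsf g(u_0^j)\ge n^{-1/2}\Big\}
\]
has probability at least $c>0$ for large $n$. It is independent of the noises.

Work on $B$ with the regularized system, and let $\ell^n(t)$ be its drift. As long as $\ell^n\ge0$, the constants $u_0^j$ are subsolutions. Then $u^{j,n}\ge u_0^j$ for all $j$, and so $\ell^n(t)\ge\ell^n(0)\ge n^{-1/2}$. By continuity this holds at all times. Hence $u^{1,n}$ is larger than the solution of \eqref{frozen} with noise $\xi^1$ and $\ell=n^{-1/2}$, while $\overline u^1=0$.

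Apply Lemma \ref{lower} with $t=T$ and $r^2=T/\log n$. The integral in its statement equals $r^2(n-1)n^{-1/2}$, which exceeds $1$ for large $n$. Letting $\eps\to0$, we obtain
\[
\E\|u^{1,n}_T-\overline u^1_T\|_\infty\ge c\,\frac{T}{\log n}\,n^{-C/T}\ge n^{-2C/T}
\]
for large $n$, with $C$ independent of $T$.
\end{proof}

\appendix
\section{Enhancing the noise}\label{SA}

We prove Theorem \ref{gauss}. The first step is the usual second chaos computation, as in \cite{GIP,BM}.

\smallskip
{\it Step 1: Convergence.} Let $A,B$ be jointly stationary centered Gaussian fields whose Fourier coefficients have standard deviations at most $(1+|\sk|)^{-1+\theta}$, with $0<\theta<1/2$. Wick's formula gives
\begin{equation}\label{wick}
\operatorname{Var}\big(\Delta_j(AB)(x)\big)\lesssim\sum_{|\sk|\lesssim2^j}\ \sum_{\sk_1+\sk_2=\sk}(1+|\sk_1|)^{2\theta-2}(1+|\sk_2|)^{2\theta-2}\lesssim2^{4\theta j}.
\end{equation}
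For $\eta=0$, the Fourier coefficients of $\nabla X^\eps_t$ and $\Theta\xi^\eps_t$ have standard deviations $\lesssim(1+|\sk|)^{-1}$. This follows from \eqref{noise} and $\widehat X_t(\sk)=\int_0^te^{-4\pi^2r|\sk|^2}\widehat\xi_{t-r}(\sk)\,dr$. The same formula and interpolation show that for every small $\theta>0$ there is $\theta'>0$ such that their increments in $(t,\eps)$ have standard deviations
\[
\lesssim(1+|\sk|)^{-1+\theta}\big(|t-t'|+|\eps-\eps'|\big)^{\theta'}.
\]
The mean of $Z^{k,\eps}_t$ is $\mathbf 1_{k\sim0}\,\E[X_t^\av\xi_t^\av]$, which is continuous in $t$ and independent of $\eps$.

We now use \eqref{wick}, hypercontractivity, Besov embedding and Kolmogorov's criterion. They show that $(t,\eps)\mapsto Z^{k,\eps}_t\in C^{-\kappa}$ is almost surely uniformly continuous on $[0,T]\times(0,1]$. In the same way $\xi\in C_TC^{-1-\kappa/3}$ almost surely. This gives the almost sure convergence of $\widehat\xi^\eps$. Convergence in $L^p(\Omega)$ will follow by domination from the bound on the level.

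\smallskip
{\it Step 2: The endpoint bound.} Let $\mathcal H$ be the Cameron--Martin space of $\xi$. Since $\mathsf D$ is bounded, \eqref{noise} gives $\|h\|_{C_TL^2}\lesssim\|h\|_{\mathcal H}$. Put $N_j=\sup_t\|\Delta_j\xi_t\|_{L^3}$.

For $p\ge3$, Minkowski's inequality gives $\E\|\Delta_j(\xi_t-\xi_s)\|_{L^3}^p\le C_p2^{jp}|t-s|^{ap/2}$. Kolmogorov's criterion then gives $\E N_j\le C2^j$. By Bernstein's inequality, $N_j$ is Lipschitz along $\mathcal H$ with constant $\lesssim2^{j/3}$. Gaussian concentration yields $\PP(N_j>2C2^j)\le\exp(-c2^{4j/3})$. By the Borel--Cantelli lemma, $\sup_t\|\xi_t\|_{B^{-1}_{3,\infty}}$ is almost surely finite.

\smallskip
{\it Step 3: The level.} We now use $\mathcal H$ for the Cameron--Martin space of the vector $(\xi^0,\dots,\xi^m)$. By Steps 1 and 2 and inner regularity, there is a compact subset $\mathcal G$ of $(C_TC^{-1-\kappa/3})^{m+1}$, of probability at least $1/2$, such that for $\zeta\in\mathcal G$ the $Z^{k,\eps}(\zeta)$ converge and
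\[
\|\zeta^k\|_{-1-\kappa/3}+\|\zeta^k\|_{B^{-1}_{3,\infty}}+\sup_\eps\|Z^{k,\eps}(\zeta)\|_{-\kappa}\le C .
\]
Let $\mathsf K$ be the $\mathcal H$-distance from $(\xi^0,\dots,\xi^m)$ to $\mathcal G$. Borell's inequality \cite{Bor} gives $\PP(\mathsf K>r)\le e^{-r^2/2}$.

Write $\xi^k=\zeta^k+h^k$ with $\zeta\in\mathcal G$ and $\|h\|_{\mathcal H}\le1+\mathsf K$. For $\eps>0$,
\[
Z^{k,\eps}(\xi)=Z^{k,\eps}(\zeta)+\nabla\I h^{k,\eps}\cdot\Theta\zeta^{0,\eps}+\nabla X^{k,\eps}\cdot\Theta h^{0,\eps}.
\]
The functions $\nabla\I h^{k,\eps}$ and $\Theta h^{0,\eps}$ are bounded in $B^1_{2,\infty}$ by $C(1+\mathsf K)$. By \eqref{young} with $b=\kappa/3$, the identity extends to $\eps=0$. Moreover, in $C^{-\kappa}$ and uniformly in $\eps$, its three terms are bounded by $C$, $C(1+\mathsf K)$ and $C(1+\mathsf K)^2$.

The sum of the first two terms is the quantity $Y^k$ of Definition \ref{deflevel} for the decomposition $\xi^{0,\eps}=\zeta^{0,\eps}+h^{0,\eps}$. Since $P_\eps$ is a contraction of every $L^p$ space, $K=C(1+\mathsf K)$ is a level of $\widehat\xi$ and of all the $\widehat\xi^\eps$. There are finitely many patterns of repetitions in the list $\xi^0,\dots,\xi^m$, so the constants can be chosen independently of the pattern. \qed

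\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.
\bibitem{BCD1} I. Bailleul, R. Catellier, F. Delarue, Solving mean field rough differential equations. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{BCD2} I. Bailleul, R. Catellier, F. Delarue, Propagation of chaos for mean field rough differential equations. \emph{Ann. Probab.} 49 (2021).
\bibitem{BM} I. Bailleul, N. Moench, Mean field singular stochastic PDEs. arXiv:2305.02603.
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).
\bibitem{CLL} T. Cass, C. Litterer, T. Lyons, Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).
\bibitem{CFW} A. Chandra, G. L. Feltes, H. Weber, A priori bounds for the generalised parabolic Anderson model. arXiv:2402.05544.
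\bibitem{CKS} T.-S. Chiang, G. Kallianpur, P. Sundar, Propagation of chaos and the McKean--Vlasov equation in duals of nuclear spaces. \emph{Appl. Math. Optim.} 24 (1991).
\bibitem{Erny} X. Erny, Well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients. arXiv:2102.06472.
\bibitem{ES} S. Esquivel, F. Schwarzfischer, A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}. Springer, 2001.
\bibitem{GX} Y. Gu, W. Xu, Moments of 2D parabolic Anderson model. arXiv:1702.07026.
\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015).
\bibitem{HL} M. Hairer, C. Labb\'e, A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20 (2015).
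\bibitem{HR} M. Hairer, T. Rosati, Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise. \emph{Ann. PDE} 10 (2024).
\bibitem{HLY} W. Hong, W. Liu, L. Yang, Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos. arXiv:2607.17195.
\bibitem{MW} J.-C. Mourrat, H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity. \emph{Comm. Math. Phys.} 356 (2017).
\bibitem{SS} J. Sauer, R. Steele, Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.
\bibitem{Sch} M. Scheutzow, Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations. \emph{J. Austral. Math. Soc. Ser. A} 43 (1987).
\bibitem{SZZ} H. Shen, R. Zhu, X. Zhu, Global well-posedness for 2D generalized parabolic Anderson model via paracontrolled calculus. arXiv:2402.19137.
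\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos. \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\bibitem{Tan} H. Tanaka, Limit theorems for certain diffusion processes with interaction. In \emph{Stochastic analysis (Katata/Kyoto, 1982)}, North-Holland, 1984.
\bibitem{Ver} M. Veraar, Regularity of Gaussian white noise on the $d$-dimensional torus. \emph{Banach Center Publ.} 95 (2011).
\end{thebibliography}

\end{document}
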